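\documentclass[10pt]{amsart}

\usepackage{mathrsfs, amsmath, amsthm, amssymb}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Mod}{\mathbf{Mod}}
\DeclareMathOperator{\Comod}{\mathbf{Comod}}
\DeclareMathOperator{\Coh}{\mathbf{Coh}}
\DeclareMathOperator{\QCoh}{\mathbf{QCoh}}
\newcommand{\ca}[1]{\mathscr{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title[The recognition theorem for weakly Tannakian categories]{An elementary proof of the recognition theorem for weakly Tannakian categories}
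\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 An abelian tensor category with a fiber functor and enough dualizable objects is the category of coherent sheaves on an algebraic stack with the resolution property. This theorem is due to Sch\"appi, and it holds over every commutative ring. His proof passes to ind-objects and combines Beck's comonadicity theorem with results on dense subcategories and Hopf monoidal comonads.

 In this paper we prove the full theorem without these tools. We write the ring of matrix coefficients as a filtered colimit, so that a coefficient can only vanish because of a subobject. The equivalence of categories follows by applying this observation twice.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

 Tannaka duality, as developed by Saavedra, Deligne and Milne \cite{SAAVEDRA, DELIGNE_MILNE, DELIGNE}, recognizes the categories of representations of affine group schemes and gerbes over a field by the existence of a fiber functor. In these categories every object has a dual and is of finite length. Both properties fail for representations over a general ring, and for coherent sheaves on most schemes.

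 Lurie showed that a geometric stack is determined by its tensor category of quasi-coherent sheaves, and he raised the question of which tensor categories arise in this way \cite[Remark~5.12]{LURIE}. In \cite{SCHAEPPI}, Sch\"appi gave an answer for coherent stacks with the resolution property: one keeps the fiber functor, and asks only that every object be a \emph{quotient} of an object with a dual.

 Our aim is to give a short proof of Sch\"appi's theorem by calculating with elements.

\subsection{The recognition theorem}

 All rings and algebras are commutative, and we fix a ring $R$. By a \emph{tensor functor} we mean a strong symmetric monoidal $R$-linear functor.

\begin{dfn}[Sch\"appi]\label{dfn:weakly_tannakian}
 An essentially small abelian symmetric monoidal $R$-linear category $\ca{A}$ is \emph{weakly Tannakian} if:
\begin{enumerate}
 \item[i)] It has a \emph{fiber functor}, that is, a faithful and exact tensor functor $w \colon \ca{A} \rightarrow \Mod_B$ for some $R$-algebra $B$;
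 \item[ii)] Each of its objects is a quotient of a dualizable object.
\end{enumerate}
\end{dfn}

 Our terminology for stacks is that of \cite{NAUMANN} and \cite[\S 2.1]{SCHAEPPI}. An \emph{algebraic stack} $X$ is the $\mathit{fpqc}$-stack associated to a flat groupoid in affine schemes. An object of $\QCoh(X)$ is \emph{finitely presentable} if the functor it corepresents preserves filtered colimits. It is \emph{coherent} if, in addition, its finitely generated subobjects are finitely presentable (cf.\ \cite[\S 1]{HERZOG}). The coherent objects form the full subcategory $\Coh(X)$.

 The stack $X$ is \emph{coherent} if $\QCoh(X)$ is locally finitely presentable, all its finitely presentable objects are coherent, and these are closed under finite limits. It has the \emph{resolution property} if each coherent sheaf receives an epimorphism from a dualizable one. The following is \cite[Theorem~1.1.2]{SCHAEPPI}.

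\begin{thm}[Sch\"appi]\label{thm:recognition}
 For a symmetric monoidal $R$-linear category $\ca{A}$, the following are equivalent:
\begin{enumerate}
 \item[a)] The category $\ca{A}$ is weakly Tannakian;
 \item[b)] There is a symmetric monoidal $R$-linear equivalence $\ca{A} \simeq \Coh(X)$, where $X$ is a coherent algebraic stack over $R$ with the resolution property.
\end{enumerate}
\end{thm}

 No finiteness or flatness assumptions are made on $R$ or $B$. In \S \ref{section:reduction} we reduce the theorem to a statement about Hopf algebroids, which we prove in \S \ref{section:coefficients}.

\subsection{Matrix coefficients in place of comonadicity}

 The proof in \cite[\S 2]{SCHAEPPI} extends $w$ to the ind-objects of $\ca{A}$ and applies Beck's theorem. The main work is then to show that the resulting comonad comes from a Hopf algebroid. For this it is compared with a second comonad, obtained from presheaves on the dualizable objects. The argument uses left Kan extensions, the density theorem of Day and Street, the universal property of Day convolution, and a criterion for a comonad to be Hopf monoidal. The other treatments of this and related results over rings that we know of also enlarge $\ca{A}$ to a category of ind-objects or presheaves (see \cite{SZLACHANYI, SCHAEPPI_IND, NOTES} and \cite[Appendix~A]{DUONG_HAI}).

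 We work with $\ca{A}$ itself. To an element $a \in wA$ and a linear map $f \colon wA \rightarrow M$ we attach a \emph{matrix coefficient} $[f,a]$. These symbols form a filtered colimit. Hence $[f,a]$ is zero if and only if $f$ vanishes on $wA^{\prime}$ for a subobject $A^{\prime} \subseteq A$ with $a \in wA^{\prime}$. For $M=B$ the symbols form a Hopf algebroid $\Gamma$, and in general they form $M \otimes_B \Gamma$. In particular, the coaction on an element $n$ of any comodule is a single symbol $[f,a]$. The counit axiom says that $f(a)=n$. Coassociativity says that a certain symbol is zero, and this means that $f$ is a morphism of comodules once $A$ is replaced by a subobject. So the $wA$ generate all comodules. A second use of the vanishing criterion describes the kernel of such a morphism, and the theorem follows.

 Several ingredients are known. The ring $\Gamma$ is the usual Tannakian coend, and Proposition~\ref{prop:representability} is the classical description of its points \cite[\S\S 4 and 6]{DELIGNE}. The functor $T$ of \S \ref{section:vanishing} is the additive form of the model-induced comonad of Appelgate and Tierney \cite{APPELGATE_TIERNEY}. Coends of this kind are written as colimits over categories of elements in \cite[\S 2.1]{SZLACHANYI} and \cite[\S 2.1]{ZHAO}. Closest to our Lemma~\ref{lemma:tensor} is \cite[\S 6.1]{SCHAEPPI}, where such a colimit is used to show that a given Hopf algebroid is an Adams Hopf algebroid. For fiber functors to finite dimensional vector spaces, the vanishing criterion was obtained by H\"ormann, by a different argument, in his study of formal periods \cite[\S\S 3--4]{HOERMANN}. What we add is the observation that this criterion, with values in an arbitrary module, gives the recognition theorem directly (see \S \ref{section:proof}).

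 We prove these ingredients in the form in which we need them. Apart from basic facts about filtered colimits, duals and comodules, we quote only the description of quasi-coherent sheaves as comodules, which serves to translate the statement.

\section{From stacks to Hopf algebroids}\label{section:reduction}

\subsection{Recollections about comodules}\label{section:recollections}

 A \emph{Hopf algebroid} over $R$ is a pair $(B,\Gamma)$ of $R$-algebras which corepresent the objects and the arrows of a functor from $R$-algebras to groupoids. We write $s,t \colon B \rightarrow \Gamma$ for the source and the target, $\varepsilon \colon \Gamma \rightarrow B$ for the identities, and $\Delta \colon \Gamma \rightarrow \Gamma \mathbin{{}_s\otimes_t} \Gamma$ for the composition. The Hopf algebroid is \emph{flat} if $t$ is flat. In that case $s$ is flat too, since inversion of arrows interchanges the two.

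 For a $B$-module $M$, the tensor product $M \otimes \Gamma$ is always formed over $B$ using $t$. When it is the target of a coaction, or is tensored with $\Gamma$ again, we regard it as a $B$-module using $s$. A \emph{comodule} is a $B$-module $N$ with a $B$-linear map $\rho_N \colon N \rightarrow N \otimes \Gamma$ such that
\begin{equation}\label{eqn:comodule}
 (1 \otimes \varepsilon)\rho_N=\id_N \quad \text{and} \quad (1 \otimes \Delta)\rho_N=(\rho_N \otimes 1)\rho_N .
\end{equation}
 The tensor product of two comodules is $N \otimes_B N^{\prime}$ with the coaction $n \otimes n^{\prime} \mapsto \rho_N(n)\rho_{N^{\prime}}(n^{\prime})$, and the unit is $B$ with $\rho_B(1)=1$. If $(B,\Gamma)$ is flat, then $\Comod(B,\Gamma)$ is a cocomplete abelian category whose kernels and colimits are those of the underlying modules (see \cite[\S 1]{HOVEY}).

 Let $X$ be the stack associated to a flat Hopf algebroid $(B,\Gamma)$ over $\mathbb{Z}$. As $\Spec(R)$ is a sheaf, a morphism $X \rightarrow \Spec(R)$ is the same as a homomorphism $R \rightarrow B$ on which $s$ and $t$ agree. The algebraic stacks over $R$ are therefore the stacks associated to flat Hopf algebroids over $R$. Faithfully flat descent gives a symmetric monoidal $R$-linear equivalence
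\begin{equation}\label{eqn:descent}
 \QCoh(X) \simeq \Comod(B,\Gamma)
\end{equation}
 (see \cite[\S 3.4]{NAUMANN}). We will also need the following easy half of \cite[Proposition~1.3.3]{HOVEY}.

\begin{lemma}\label{lemma:finitely_presentable}
 A comodule $P$ which is finitely presented as a $B$-module is a finitely presentable object of $\Comod(B,\Gamma)$.
\end{lemma}

\begin{proof}
 The morphisms of comodules $P \rightarrow N$ form the kernel of the map
\[
 \Hom_B(P,N) \rightarrow \Hom_B(P,N \otimes \Gamma), \qquad f \mapsto \rho_N f-(f \otimes 1)\rho_P .
\]
 Both sides preserve filtered colimits in $N$, hence so does the kernel.
\end{proof}

\subsection{The recognition theorem as a statement about comodules}

 As in \cite[\S 2.1]{SCHAEPPI}, we deduce Theorem~\ref{thm:recognition} from a version which keeps track of the fiber functor.

\begin{thm}\label{thm:hopf_recognition}
 Let $w \colon \ca{A} \rightarrow \Mod_B$ be a fiber functor on a weakly Tannakian category. There is a flat Hopf algebroid $(B,\Gamma)$ over $R$ such that $\Comod(B,\Gamma)$ is locally finitely presentable, and $w$ lifts to a fully faithful tensor functor $\ca{A} \rightarrow \Comod(B,\Gamma)$ whose essential image consists of the finitely presentable objects.
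\end{thm}

 If $B=R$, then $s=t$ and $\Spec(\Gamma)$ is a flat affine group scheme, so this contains the neutral case \cite[Theorem~1.1.3]{SCHAEPPI} as well.

\begin{proof}[Proof of Theorem~\ref{thm:recognition}]
 Assume a), and let $X$ be the stack associated to the Hopf algebroid of Theorem~\ref{thm:hopf_recognition}. By \eqref{eqn:descent}, the category $\QCoh(X)$ is locally finitely presentable, and a fully faithful exact tensor functor identifies $\ca{A}$ with its finitely presentable objects. These are therefore closed under finite limits and images. A finitely generated subobject is the image of a morphism with finitely presentable domain, so all finitely presentable objects are coherent. Thus $X$ is coherent and $\ca{A} \simeq \Coh(X)$. The resolution property is condition ii) of Definition~\ref{dfn:weakly_tannakian}.

 Assume b), and use \eqref{eqn:descent} to regard sheaves on $X$ as comodules. Since $X$ is coherent, $\Coh(X)$ is essentially small and closed under finite limits and colimits. So it is abelian, and its forgetful functor to $\Mod_B$ is faithful and exact. Applying the resolution property twice, we write any coherent comodule as the cokernel of a morphism between dualizable ones. Dualizable $B$-modules are finitely generated and projective. Together with Lemma~\ref{lemma:finitely_presentable}, this shows that a comodule is coherent if and only if its underlying module is finitely presented. Hence $\Coh(X)$ is closed under tensor products and contains all dualizable comodules, including the unit. The forgetful functor is thus a fiber functor, and condition ii) is the resolution property.
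\end{proof}

\section{Matrix coefficients}\label{section:coefficients}

 In this section we prove Theorem~\ref{thm:hopf_recognition}. We fix $\ca{A}$ and $w$, we write $I$ for the unit of $\ca{A}$, and we use the monoidal structure of $w$ to identify $wI$ with $B$ and $w(A \otimes A^{\prime})$ with $wA \otimes_B wA^{\prime}$. For a subobject $A^{\prime} \subseteq A$ we regard $wA^{\prime}$ as a submodule of $wA$.

 Tensor functors preserve duals, so $wD$ is finitely generated and projective if $D$ is dualizable. By condition ii) of Definition~\ref{dfn:weakly_tannakian}, each $A \in \ca{A}$ fits in an exact sequence
\begin{equation}\label{eqn:presentation}
 D^{\prime} \rightarrow D \rightarrow A \rightarrow 0
\end{equation}
 with $D$ and $D^{\prime}$ dualizable. In particular, the $B$-module $wA$ is finitely presented.

\subsection{Filtered colimits and the vanishing criterion}\label{section:vanishing}

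 Let $\el(w)$ be the category of pairs $(A,a)$ with $A \in \ca{A}$ and $a \in wA$. A morphism $(A,a) \rightarrow (A^{\prime},a^{\prime})$ is a morphism $u \colon A \rightarrow A^{\prime}$ with $wu(a)=a^{\prime}$. This category is cofiltered. Indeed, it is not empty, the pair $\bigl(A \oplus A^{\prime},(a,a^{\prime})\bigr)$ maps to both $(A,a)$ and $(A^{\prime},a^{\prime})$, and two parallel morphisms $u$, $v$ with domain $(A,a)$ are equalized by $\bigl(\ker(u-v),a\bigr)$ because $w$ preserves kernels.

\begin{dfn}
 The module of \emph{matrix coefficients} with values in a $B$-module $M$ is the filtered colimit
\[
 T(M)=\colim_{(A,a) \in \el(w)^{\op}} \Hom_B(wA,M) .
\]
 We write $[f,a]$ for the class of $f \colon wA \rightarrow M$ at the index $(A,a)$, and we put $\Gamma=T(B)$.
\end{dfn}

 Every element of $T(M)$ is of the form $[f,a]$. The symbol is $B$-linear in $f$, and for $u \colon A \rightarrow A^{\prime}$, $a \in wA$ and $f \colon wA^{\prime} \rightarrow M$ we have
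\begin{equation}\label{eqn:relation}
 [f \circ wu,a]=[f,wu(a)] .
\end{equation}
 Any formula which is additive in $f$ and respects \eqref{eqn:relation} defines an additive map on $T(M)$. For example, $g \colon M \rightarrow M^{\prime}$ induces the map $[f,a] \mapsto [gf,a]$, which makes $T$ a functor. The symbol is also additive in $a$: if $p_1$, $p_2$ are the projections of $A \oplus A$, then
\[
 [f,a+a^{\prime}]=[f \circ wp_1+f \circ wp_2,(a,a^{\prime})]=[f,a]+[f,a^{\prime}] .
\]

 The first of our two lemmas produces subobjects in $\ca{A}$ from equations between matrix coefficients.

\begin{lemma}\label{lemma:vanishing}
 Let $f \colon wA \rightarrow M$ be $B$-linear and let $a \in wA$. Then $[f,a]=0$ if and only if there is a subobject $A^{\prime} \subseteq A$ with $a \in wA^{\prime} \subseteq \ker(f)$.
\end{lemma}

\begin{proof}
 Since the colimit is filtered, $[f,a]=0$ if and only if $f \circ wu=0$ for some morphism $u$ of $\el(w)$ with codomain $(A,a)$. As $w$ preserves images, we may replace $u$ by the inclusion of its image.
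\end{proof}

 The second shows that $T$ is given by tensoring with a flat module.

\begin{lemma}\label{lemma:tensor}
 The $B$-module $\Gamma$ is flat, and the natural map
\[
 M \otimes_B \Gamma \rightarrow T(M), \qquad m \otimes [\varphi,a] \mapsto [\varphi(-)m,a]
\]
 is bijective for every $B$-module $M$.
\end{lemma}

\begin{proof}
 Given $(A,a)$, choose an epimorphism $D \rightarrow A$ with $D$ dualizable and lift $a$ to $d \in wD$. Thus every object of the cofiltered category $\el(w)$ receives a morphism from a pair $(D,d)$ with $D$ dualizable. It follows that the full subcategory of such pairs is cofiltered, and that $T(M)$ can be computed on it. For these pairs, $wD$ is finitely generated and projective. So $\Hom_B(wD,B)$ is flat, and
\[
 M \otimes_B \Hom_B(wD,B) \rightarrow \Hom_B(wD,M)
\]
 is bijective. Both properties pass to the filtered colimit.
\end{proof}

 From now on we identify $T(M)$ with $M \otimes \Gamma = M \otimes_B \Gamma$. We define an additive map
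\[
 \rho_A \colon wA \rightarrow wA \otimes \Gamma, \qquad \rho_A(a)=[\id_{wA},a] .
\]
 The identification is natural in $M$, so for every $B$-linear map $f \colon wA \rightarrow M$ we have
\begin{equation}\label{eqn:coefficient}
 [f,a]=(f \otimes 1)\rho_A(a) .
\end{equation}
 For $f=wu$, this and \eqref{eqn:relation} show that $\rho_A$ is natural in $A$.

\subsection{The Hopf algebroid of matrix coefficients}\label{section:hopf}

 The formula
\[
 [f,a] \cdot [f^{\prime},a^{\prime}]=[f \otimes f^{\prime},a \otimes a^{\prime}]
\]
 respects \eqref{eqn:relation} in each variable, as one sees by applying \eqref{eqn:relation} to $u \otimes \id$ and $\id \otimes u$. It therefore defines a biadditive product $T(M) \times T(M^{\prime}) \rightarrow T(M \otimes_B M^{\prime})$. Applying \eqref{eqn:relation} to the associativity, symmetry and unit constraints of $\ca{A}$, we find that $\Gamma$ is a commutative ring with unit $[\id_{wI},1]$. By the formula in Lemma~\ref{lemma:tensor}, the product for general $M$ and $M^{\prime}$ is $(m \otimes g)(m^{\prime} \otimes g^{\prime})=(m \otimes m^{\prime}) \otimes gg^{\prime}$. By definition,
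\begin{equation}\label{eqn:monoidal}
 \rho_{A \otimes A^{\prime}}(a \otimes a^{\prime})=\rho_A(a)\rho_{A^{\prime}}(a^{\prime}) \quad \text{and} \quad \rho_I(1)=1 .
\end{equation}

 For $b \in B$ put $s(b)=[\id_{wI},b]$ and $t(b)=[b \id_{wI},1]$. The unit constraint gives
\[
 [f,a] \cdot s(b)=[f,ba] \quad \text{and} \quad [f,a] \cdot t(b)=[bf,a] .
\]
 Hence $s$ and $t$ are ring homomorphisms, the module structure on $\Gamma$ used in Lemma~\ref{lemma:tensor} is the one given by $t$, and $\rho_A$ is $B$-linear for the structure on $wA \otimes \Gamma$ given by $s$. This matches the conventions of \S \ref{section:recollections}. For $r \in R$, Equation~\eqref{eqn:relation} with $u=r \id_I$ reads $t(r)=s(r)$. So $\Gamma$ is an $R$-algebra, and $s$ and $t$ are homomorphisms of $R$-algebras.

 To obtain the rest of the structure we compute the points of $\Gamma$. For a homomorphism of $R$-algebras $x \colon B \rightarrow C$, let $w_x \colon \ca{A} \rightarrow \Mod_C$ be the right exact tensor functor $A \mapsto wA \otimes_{B,x} C$.

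\begin{prop}\label{prop:representability}
 Let $x,y \colon B \rightarrow C$ be homomorphisms of $R$-algebras. The formula
\begin{equation}\label{eqn:points}
 \theta_A(a \otimes 1)=(1 \otimes \gamma)\rho_A(a)
\end{equation}
 gives a bijection between the ring homomorphisms $\gamma \colon \Gamma \rightarrow C$ with $\gamma s=x$, $\gamma t=y$ and the monoidal natural transformations $\theta \colon w_x \Rightarrow w_y$. Every such $\theta$ is invertible.
\end{prop}

\begin{proof}
 Given $\gamma$, the formula defines $C$-linear maps $\theta_A$ because $\rho_A$ is $B$-linear. They are natural because $\rho_A$ is, and monoidal by \eqref{eqn:monoidal}.

 Given $\theta$, define additive maps $\gamma_M \colon T(M) \rightarrow M \otimes_{B,y} C$ by
\[
 \gamma_M[f,a]=(f \otimes 1)\theta_A(a \otimes 1) .
\]
 This respects \eqref{eqn:relation} since $\theta$ is natural. By \eqref{eqn:coefficient}, any solution of \eqref{eqn:points} must be $\gamma=\gamma_B$. This map is multiplicative since $\theta_{A \otimes A^{\prime}}=\theta_A \otimes \theta_{A^{\prime}}$, and it satisfies $\gamma(1)=1$, $\gamma s=x$ and $\gamma t=y$ since $\theta_I=\id_C$. Evaluating on $m \otimes [\varphi,a]=[\varphi(-)m,a]$ shows that $\gamma_M=1 \otimes \gamma$. Taking $f=\id_{wA}$ now gives \eqref{eqn:points}.

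 If $D$ is dualizable, then $\theta_D$ is invertible, with inverse the transpose of $\theta_{D^{\vee}}$. This holds for any monoidal transformation between tensor functors (see \cite[Proposition~1.13]{DELIGNE_MILNE}). Since $w_x$ and $w_y$ are right exact, it follows from \eqref{eqn:presentation} that every $\theta_A$ is invertible.
\end{proof}

\begin{cor}\label{cor:hopf}
 The pair $(B,\Gamma)$ is a flat Hopf algebroid over $R$, and $A \mapsto (wA,\rho_A)$ is a faithful and exact tensor functor $\ca{A} \rightarrow \Comod(B,\Gamma)$.
\end{cor}

\begin{proof}
 For each $R$-algebra $C$, the homomorphisms $x \colon B \rightarrow C$ and the monoidal transformations $w_x \Rightarrow w_y$ form a groupoid, which is functorial in $C$. The bijection \eqref{eqn:points} is natural in $C$, so $\Gamma$ corepresents the arrows. Thus $(B,\Gamma)$ is a Hopf algebroid, and it is flat by Lemma~\ref{lemma:tensor}.

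 By construction, $\varepsilon$ corresponds to the identity of $w$. Likewise $\Delta$ corresponds to $\theta^{1} \circ \theta^{2}$, where $\theta^{1}$ and $\theta^{2}$ correspond to the inclusions of the two factors of $\Gamma \mathbin{{}_s\otimes_t} \Gamma$. This composite sends $a \otimes 1$ to $(\rho_A \otimes 1)\rho_A(a)$. So for $\gamma=\varepsilon$ and $\gamma=\Delta$, Equation~\eqref{eqn:points} gives the two axioms \eqref{eqn:comodule} for $\rho_A$. The resulting lift of $w$ is a tensor functor by \eqref{eqn:monoidal}, and it is faithful and exact because $w$ is.
\end{proof}

\subsection{Proof of the recognition theorem for comodules}\label{section:proof}

 We now regard each $wA$ as a comodule. The key step is the following proposition, which finds generators and relations for an arbitrary comodule.

\begin{prop}\label{prop:key}
 Let $N$ be a comodule.
\begin{enumerate}
 \item[i)] Every element of $N$ lies in the image of a morphism of comodules $wA \rightarrow N$ for some $A \in \ca{A}$.
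 \item[ii)] The kernel of a morphism of comodules $f \colon wA \rightarrow N$ is the directed union of the $wA^{\prime}$, where $A^{\prime}$ runs through the subobjects of $A$ with $f(wA^{\prime})=0$.
\end{enumerate}
\end{prop}

\begin{proof}
 Let $n \in N$. By Lemma~\ref{lemma:tensor} and \eqref{eqn:coefficient} we can write
\[
 \rho_N(n)=[f,a]=(f \otimes 1)\rho_A(a)
\]
 for some $a \in wA$ and some $B$-linear map $f \colon wA \rightarrow N$. Applying $1 \otimes \varepsilon$ gives $n=f(a)$. In $T(N \otimes \Gamma)=(N \otimes \Gamma) \otimes \Gamma$, coassociativity of $\rho_N$ and of $\rho_A$ gives
\begin{align*}
 [\rho_N f,a] &= (\rho_N \otimes 1)\rho_N(n) = (1 \otimes \Delta)\rho_N(n) \\
 &= (f \otimes 1 \otimes 1)(1 \otimes \Delta)\rho_A(a) \\
 &= (f \otimes 1 \otimes 1)(\rho_A \otimes 1)\rho_A(a) = [(f \otimes 1)\rho_A,a] .
\end{align*}
 By Lemma~\ref{lemma:vanishing}, there is a subobject $A^{\prime} \subseteq A$ with $a \in wA^{\prime}$ such that $\rho_N f-(f \otimes 1)\rho_A$ vanishes on $wA^{\prime}$. The restriction of $f$ to $wA^{\prime}$ is then a morphism of comodules, and it sends $a$ to $n$. This proves i).

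 For ii), let $f(a)=0$. Then $[f,a]=(f \otimes 1)\rho_A(a)=\rho_N\bigl(f(a)\bigr)=0$, so Lemma~\ref{lemma:vanishing} gives a subobject $A^{\prime}$ with $a \in wA^{\prime} \subseteq \ker(f)$. The union is directed because $w(A^{\prime}+A^{\prime\prime})=wA^{\prime}+wA^{\prime\prime}$.
\end{proof}

 With this in hand we can finish the proof.

\begin{proof}[Proof of Theorem~\ref{thm:hopf_recognition}]
 Corollary~\ref{cor:hopf} provides the flat Hopf algebroid and a faithful lift of $w$. To see that the lift is full, let $g \colon wA_1 \rightarrow wA_2$ be a morphism of comodules. Its graph is the kernel of the morphism of comodules
\[
 w(A_1 \oplus A_2) \rightarrow wA_2, \qquad (a_1,a_2) \mapsto g(a_1)-a_2 .
\]
 The graph is isomorphic to $wA_1$, so it is a finitely generated $B$-module. By part ii) of Proposition~\ref{prop:key}, it is therefore equal to $wG$ for a single subobject $G \subseteq A_1 \oplus A_2$. Let $q_i \colon G \rightarrow A_i$ be the projections. Since $wq_1$ is invertible and $w$ is faithful and exact, $q_1$ is invertible. Thus $g=w(q_2 q_1^{-1})$.

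 By part i) and the existence of direct sums in $\ca{A}$, every comodule $N$ is the directed union of the images of the morphisms $wA \rightarrow N$. So the $wA$ generate the cocomplete abelian category $\Comod(B,\Gamma)$. They are finitely presentable by Lemma~\ref{lemma:finitely_presentable}, hence this category is locally finitely presentable.

 Finally, let $N$ be a finitely presentable object. Its identity factors through one of the images above, so there is an epimorphism $f \colon wA \rightarrow N$. By part ii), $N$ is the directed colimit of the comodules $wA \slash wA^{\prime} \cong w(A \slash A^{\prime})$ with $f(wA^{\prime})=0$. The identity of $N$ factors through one of these as well, so $N$ is isomorphic to the image of an idempotent endomorphism of some $w(A \slash A^{\prime})$. By fullness this endomorphism is of the form $we$, and by exactness $N \cong w(\im e)$.
\end{proof}

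\end{document}
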